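# Twisted endoscopic lifting to GSp(2n) in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varepsilon$ be an idèle class character of a number field with $\varepsilon^2=1$. We prove that every cuspidal representation with generic Arthur parameter of an elliptic $\varepsilon$-endoscopic group of $\mathrm{GSp}_{2n}$ has a weak lift to $\mathrm{GSp}_{2n}$, and we determine the image. Chan treated $n=2$, and Xu treated all $n$ under a hypothesis on the parameter. We need no such hypothesis. The new step is a product formula for spin Hecke eigenvalues, proved by automorphic descent.

## 1. Introduction

Let $F$ be a number field with adèle ring $\mathbb A$. Put $G_n=\mathrm{GSp}_{2n}$, with similitude character $\lambda$, and $G_0=\mathbb G_m$. Fix a character $\varepsilon$ of $\mathbb A^\times/F^\times$ with $\varepsilon^2=1$. Call a place $v$ *split* if $\varepsilon_v=1$ and *inert* otherwise.

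Let $\mathrm{GSO}^\varepsilon_{2b}$ be the connected similitude group of a quasi-split quadratic space of dimension $2b$ and discriminant character $\varepsilon$. The proper elliptic $\varepsilon$-endoscopic groups of $G_n$ are
$$H=\{(g_1,g_2)\in G_{n_1}\times \mathrm{GSO}^\varepsilon_{2n_2}:\lambda(g_1)=\lambda(g_2)\},$$
where $n_1+n_2=n$, $n_2\ge1$ and $(n_2,\varepsilon)\ne(1,1)$ [X1, §2]. Each has an $L$-embedding $\xi$, recalled in §2.

As in [C], an automorphic representation $\pi$ of $G_n(\mathbb A)$ is a *lift* of an automorphic representation $\rho$ of $H(\mathbb A)$ if $\xi$ sends the Satake class of $\rho_v$ to that of $\pi_v$ for almost all $v$.

### Known results

Chan [C] treats $n=2$ and $\varepsilon\neq1$. He constructs the lifts and shows that a discrete packet is a lift exactly when it contains an $\varepsilon$-invariant representation. He assumes multiplicity one and other results then unproved, and he requires two elliptic local components. Roberts [Ro] studied this case by theta lifting. The discrete spectrum of $\mathrm{GSp}_4$ has since been classified by Gee and Taïbi [GT].

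For general $n$, the best results I know are those of Xu [X1, X2], building on Arthur [A]. Xu constructs the global packets with generic parameter and proves their multiplicity formula. It follows that the transfer of a packet from $H$ becomes automorphic after twisting by some character of $\mathbb A^\times/\mathbb A^{\times2}$. Functoriality asserts that this character can be taken trivial on $F^\times$.

Xu proves this when one of the two parameters on $H$ has no simple constituent "of GL-type" [X2, Theorem 1.2 and Definition 4.4], and he also gives a twisted version. He notes that the hypothesis is automatic for $\mathrm{GSp}_4$ and $\mathrm{GSp}_6$, and leaves the general case open.

### New results

Call an automorphic representation of $H(\mathbb A)$ *of generic type* if the symplectic and orthogonal factors of its cuspidal support have generic Arthur parameters, that is, parameters trivial on Arthur's $\mathrm{SL}_2$. For $n=2$, every automorphic representation of $H(\mathbb A)$ is of generic type.

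**Theorem A.** *For every $F$, $n$, $\varepsilon$ and $H$, every automorphic representation of $H(\mathbb A)$ of generic type has a lift to $G_n(\mathbb A)$.*

**Theorem B.** *Let $\varepsilon\ne1$. Let $\pi$ be a cuspidal representation of $G_n(\mathbb A)$ with generic parameter $\phi=\phi_1\boxplus\dots\boxplus\phi_l$. Let $X(\phi)$ be the group generated by the central characters of the $\phi_i$.*

1. *$\pi$ is a lift from some $\varepsilon$-endoscopic group $H$ if and only if $\varepsilon\in X(\phi)$. It is then the lift of a cuspidal representation.*
2. *If $\pi$ is such a lift, every member of its packet is invariant under twisting by $\varepsilon\circ\lambda$.*
3. *If $\pi\cong\pi\otimes(\varepsilon\circ\lambda)$ and $\pi$ has odd multiplicity in the discrete spectrum, then $\pi$ is such a lift.*

Theorem A and part 1 of Theorem B are the new statements. Parts 2 and 3 follow from part 1 and Xu's results. The multiplicity hypothesis in part 3 cannot be dropped for $n=3$ (§8).

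There are two limitations. We do not treat cuspidal representations with non-generic parameters. Our lifts are weak lifts, whereas Xu also identifies the ramified components in the cases he covers.

We use [A], [X1] and [X2]. These rely on [AGIKMS] and on the twisted weighted fundamental lemma, which is proved in the preprint [HD].

### Method

The problem is to determine one sign at each unramified place. If a summand of the parameter factors through a Siegel Levi subgroup at every place, the corresponding endoscopic distribution is itself stable. The stabilization of the trace formula then does not isolate it.

We instead start on $G_n$, form a residual representation of a larger similitude group, and take a Fourier coefficient. The stabilizer of this coefficient is a product of two symplectic groups with a common similitude factor, so the coefficient retains the signs.

Realizing endoscopy through Fourier coefficients of residual representations is an idea of Ginzburg [G] and Jiang [Ji], following [GRS2]. Our nonvanishing argument uses the deformation method of Gomez, Gourevitch and Sahi [GGS1, GGS2].

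## 2. Satake classes and quoted results

### Three invariants

An unramified representation of $G_n(F_v)$ is the spherical constituent of a principal series $\chi_1\times\dots\times\chi_n\rtimes\chi_0$, where $\chi_0$ is applied to $\lambda$. We identify unramified characters with their values at a uniformizer. Put
$$\mathrm{std}_v=\{\chi_1^{\pm1},\dots,\chi_n^{\pm1},1\},\qquad \omega_v=\chi_0^2\prod_{i\ge1}\chi_i,\qquad a_v=\chi_0\prod_{i\ge1}(1+\chi_i).$$
Here $\omega_v$ is the central character and $a_v$ is the trace in the spin representation. They satisfy
$$a_v^2=\tfrac12\,\omega_v\det(1+\mathrm{std}_v).\tag{2.1}$$

These three invariants determine the Satake class. Indeed, $\mathrm{std}_v$ and $\omega_v$ determine it up to the sign of $\chi_0$, and $a_v$ fixes that sign unless some $\chi_i=-1$. In that case the Weyl reflection $(\chi_i,\chi_0)\mapsto(\chi_i^{-1},\chi_0\chi_i)$ changes the sign.

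For $\mathrm{GSO}^\varepsilon_{2b}$ at a split place we use the same formulas, omitting the entry $1$ from $\mathrm{std}_v$. At an inert place, $\mathrm{std}_v\in \mathrm O_{2b}(\mathbb C)$ has determinant $-1$, $\omega_v$ is the central character on scalars, and we put $a_v=0$.

The dual group $\widehat H$ is the preimage of $\mathrm{SO}_{2n_1+1}\times \mathrm{SO}_{2n_2}$ in $\mathrm{GSpin}_{2n+1}(\mathbb C)$, and $\xi$ is the inclusion on $\widehat H$. If $\varepsilon\ne1$, then $\xi$ sends the nontrivial Galois element to an involution $x$ lying over $(-1,\text{a reflection})$. Such an $x$ is a scalar multiple of a product of $2n_1+2$ orthonormal vectors, so its spinor norm is $(-1)^{n_1+1}$. Other choices of $\xi$ differ from this one by twisting $\rho$ with an automorphic character.

Suppose $\rho$ has the Satake classes of the restriction of $\rho_1\boxtimes\rho_2$. Then $\pi$ is a lift of $\rho$ if and only if, for almost all $v$,
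$$\begin{gathered}\mathrm{std}_v(\pi)=\varepsilon_v\,\mathrm{std}_v(\rho_1)\oplus \mathrm{std}_v(\rho_2),\\ \omega_\pi=\varepsilon^{n_1+1}\omega_{\rho_1}\omega_{\rho_2},\qquad a_v(\pi)=a_v(\rho_1)a_v(\rho_2).\end{gathered}\tag{2.2}$$

Let $\mathcal M$ be the multiplicative monoid of pairs $(\omega,(a_v))$, where $\omega$ is an idèle class character and $a_v\in\mathbb C$ is given for almost all $v$. We identify families that agree almost everywhere. We also identify $(\omega,(a_v))$ with $(\omega\chi^2,(\chi_va_v))$ for every idèle class character $\chi$. An automorphic representation $\pi$ of $G_n$ or $\mathrm{GSO}^\varepsilon_{2b}$ has a class $\mathrm{cl}(\pi)\in\mathcal M$, which is unchanged by twisting with $\chi\circ\lambda$.

### Quoted results

An *orthogonal sum* is an isobaric sum of self-dual cuspidal representations of general linear groups, each of orthogonal type. We write $\det$ for its central character. It is *discrete* if it is multiplicity free.

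**(Q1)** The automorphic representations are the constituents of representations induced from cuspidal ones [L]. The Satake classes of an isobaric sum at almost all places determine its summands [JS].

**(Q2)** Let $M\subset M'$ be connected reductive groups with the same derived group. Every cuspidal representation of $M(\mathbb A)$ occurs in the restriction of the cusp forms of a cuspidal representation of $M'(\mathbb A)$ [LS].

**(Q3)** For a cuspidal representation of $G_n$ or $\mathrm{GSO}_{2b}^\varepsilon$, the classes $\mathrm{std}_v$ are those of the isobaric sum attached to its Arthur parameter [A, Theorem 1.5.2]. A generic parameter is a discrete orthogonal sum, of degree $2n+1$ and determinant $1$, or of degree $2b$ and determinant $\varepsilon$. In that case the local components on the isometry group are constituents of representations induced from tempered ones with exponents in $(-\frac12,\frac12)$ [X1, Proposition 3.10]. A non-generic parameter gives an isobaric sum with a non-unitary cuspidal summand.

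**(Q4)** Every generic parameter in (Q3) belongs to a globally generic cuspidal representation. This is the descent theorem of [GRS2], combined with (Q2).

**(Q5)** Two cuspidal representations of $G_n$, or of $\mathrm{GSO}^\varepsilon_{2b}$ with $b\ge2$, having the same generic parameter have the same class in $\mathcal M$.

For equal central characters, (Q5) is contained in [X2, Theorem 1.1]. In general the two central characters agree on $\mu_2(\mathbb A)$, where they are determined by the parameter. They therefore differ by the square of an idèle class character, and we can twist.

### The product formula

For an orthogonal sum $\mu$ with Satake classes $c_v(\mu)$, put
$$d(\mu)=\big(\det\mu,\ (\det(1+c_v(\mu)))\big)\in\mathcal M.$$

**Lemma 2.1.** *Let $\phi$ be an orthogonal sum of degree $2n+1$ and determinant $1$. There is an automorphic representation $\pi$ of $G_n(\mathbb A)$ with $\mathrm{std}_v(\pi)=c_v(\phi)$ for almost all $v$. Its class depends only on $\phi$; denote it by $\mathrm{cl}(\phi)$. For every orthogonal sum $\mu$,*
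$$\mathrm{cl}(\phi\boxplus\mu\boxplus\mu)=\mathrm{cl}(\phi)\,d(\mu).$$

*Proof.* Write $\phi=\phi_0\boxplus\mu_0\boxplus\mu_0$ with $\phi_0$ discrete. For existence, take a constituent of $\mu_0\rtimes\pi_0$, where $\pi_0$ is given by (Q4).

Conversely, any $\pi$ as in the statement is a constituent of $\mu'\rtimes\pi'$, with $\mu'$ isobaric and $\pi'$ cuspidal. By (Q1) and (Q3), the parameter of $\pi'$ is generic and equals $\phi_0$, and $\mu'=\mu_0$. Hence $\mathrm{cl}(\pi)=d(\mu_0)\,\mathrm{cl}(\pi')$. The remaining assertions follow from (Q5). ∎

**Theorem C.** *Let $\sigma$ and $\tau$ be orthogonal sums of determinant $1$, of odd and even degree respectively. Then*
$$\mathrm{cl}(\sigma\boxplus\tau)=\mathrm{cl}(\sigma)\,\mathrm{cl}(\tau\boxplus1).$$

We prove this in §§3–6. By Lemma 2.1 we may assume that $\sigma$ and $\tau$ are each discrete, although they may share summands. Write
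$$\deg\sigma=c+1,\qquad \deg\tau=m,\qquad c=2k,\qquad m=2r.$$
If $k=0$ or $r=0$ there is nothing to prove, since $\mathrm{cl}(1)=1$. So assume $k,r\ge1$.

Fix a nontrivial character $\psi$ of $\mathbb A/F$. Throughout, $\Sigma$ denotes a sufficiently large finite set of places.

## 3. A residual representation

Write $\tau=\boxplus_{i\in I}\tau_i$, and let $I_0$ index the summands that also occur in $\sigma$. Let $\phi_0$ be the sum of the summands of $\sigma\boxplus\tau$ that have multiplicity one. Thus $\tau_i$ occurs in $\phi_0$ exactly when $i\notin I_0$.

Choose a unitary, globally generic cuspidal representation $\pi_0$ with parameter $\phi_0$. Let $\pi$ be a constituent of $(\times_{i\in I_0}\tau_i)\rtimes\pi_0$. It is an automorphic representation of $G_{k+r}$, and $\mathrm{cl}(\pi)=\mathrm{cl}(\sigma\boxplus\tau)$.

Put $G=G_N$ with $N=km+k+r$. Let $LN_L$ be the standard parabolic subgroup with
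$$L=\mathrm{GL}_m^k\times G_{k+r}.$$
Let $\psi_L$ be an automorphic character of the standard maximal unipotent subgroup that is trivial on $N_L$ and generic for $L$. All such characters are conjugate under the rational diagonal torus. On a block $\mathrm{GL}_d$ of a Levi subgroup, put $\nu^s=|\det|^s|\lambda|^{-ds/2}$. This character is trivial on the centre of $G$.

**Proposition 3.1.** *There is an irreducible space $\Pi$ of automorphic forms on $G(\mathbb A)$ with a nonzero $\psi_L$-Fourier coefficient, such that for almost all $v$ the representation $\Pi_v$ is the spherical constituent of*
$$\tau_v\nu^k\times\dots\times\tau_v\nu\rtimes\pi_v .$$

*Proof.* Consider the Eisenstein series $E(\Xi,s)$ for holomorphic sections $\Xi$ of
$$\Big(\mathop{\times}_{i\in I}\tau_i\nu^{s_{ik}}\Big)\times\dots\times\Big(\mathop{\times}_{i\in I}\tau_i\nu^{s_{i1}}\Big)\times\Big(\mathop{\times}_{i\in I_0}\tau_i\nu^{s_{i0}}\Big)\rtimes\pi_0,$$
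near the point $s^0$ given by $s^0_{ij}=j$.

*Poles.* The intertwining operator $M(w,s)$ is a product of rank one operators, one for each reduced positive root that $w$ makes negative. The parameter $x$ of such a root is $s_{ij}\pm s_{i'j'}$ or $s_{ij}$, and its value at $s^0$ is a nonnegative integer.

If that value is $0$, the operator is holomorphic, since it is on the unitary axis. If it is at least $1$, the local integrals converge absolutely, since all local exponents of the $\tau_i$ and of $\pi_0$ lie in $(-\frac12,\frac12)$. The places outside $\Sigma$ contribute
$$\frac{L^\Sigma(x,\tau_i\times\tau_{i'})}{L^\Sigma(x+1,\tau_i\times\tau_{i'})}
\quad\text{or}\quad
\frac{L^\Sigma(x,\tau_i\times\phi_0)\,L^\Sigma(2x,\tau_i,\wedge^2)}{L^\Sigma(x+1,\tau_i\times\phi_0)\,L^\Sigma(2x+1,\tau_i,\wedge^2)} .$$
By [JS] and [Sh], these quotients do not vanish at $s^0$. Their poles through $s^0$ are simple. They lie exactly on the hyperplanes $\alpha(s)=1$, where $\alpha$ runs through the following set $\Delta$:
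$$s_{ij}-s_{i,j-1}\ \ (i\in I,\ 2\le j\le k),\qquad s_{i1}\ \ (i\notin I_0),\qquad s_{i1}\pm s_{i0}\ \ (i\in I_0).$$

Put $p(s)=\prod_{\alpha\in\Delta}(\alpha(s)-1)$. Every $p(s)M(w,s)$ is holomorphic at $s^0$, and it vanishes there unless $w$ makes all roots in $\Delta$ negative. The singularities of a cuspidal Eisenstein series are those of its constant terms [MW, IV.1]. So $p(s)E(\Xi,s)$ is holomorphic at $s^0$. Its value $E^0(\Xi)$ defines an intertwining map from the induced representation at $s^0$ to automorphic forms.

*Square integrability.* We argue as Jacquet does for $\mathrm{GL}_n$ [Ja]. The roots in $\Delta$ form a basis of the parameter space, and $s^0$ is a combination of them with strictly positive coefficients. If $w$ makes them all negative, then $ws^0$ has a strictly negative coefficient on every simple root. By Langlands' criterion [MW, I.4.11], $E^0(\Xi)$ is square integrable modulo the centre. It therefore generates a direct sum of irreducible representations, each with the asserted unramified components.

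*The coefficient.* It remains to find $\Xi$ for which $E^0(\Xi)$ has a nonzero $\psi_L$-coefficient.

The constant term of $p(s)E(\Xi,s)$ along $N_L$ is a sum of terms $p(s)E^L(M(w,s)\Xi,ws)$, with $w$ taken modulo the Weyl group of $L$ [MW, II.1.7]. Each term is holomorphic at $s^0$, as one sees from its own constant terms. Each is an eigenfunction of the centre of $L$.

Exactly one term has central exponent $(-k,\dots,-1)$ on $\mathrm{GL}_m^k$. Indeed, average exponent $-k$ on the first block forces that block to consist of all the $\tau_i\nu^{-k}$, and one continues block by block. This term belongs to the element $w_L$ whose inversion set is the set of roots in $N_L$. By linear independence of characters, it suffices to show that this term has a nonzero Whittaker coefficient on $L$.

All roots in $\Delta$ lie in $N_L$. So, for factorizable $\Xi$ spherical outside $\Sigma$, the value of $p(s)M(w_L,s)\Xi$ at $s^0$ is a nonzero multiple of
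$$\bigotimes_{v\in\Sigma}M_v(w_L,s^0)\Xi_v\ \otimes\ (\text{the spherical vector outside }\Sigma).$$
The series $E^L$ is evaluated at a point that is unitary on the derived group of $L$. By the Langlands–Shahidi formula [Sh, Chapter 7], its Whittaker coefficient is the product of the Jacquet functionals at $v\in\Sigma$, divided by a product of the values
$$L^\Sigma(1,\tau_i\times\tau_{i'})\ \ (i\ne i'),\qquad L^\Sigma(1,\tau_i\times\phi_0),\ \ L^\Sigma(1,\tau_i,\wedge^2)\ \ (i\in I_0).$$
These values are finite and nonzero. This is because the $\tau_i$ are distinct and of orthogonal type, and $\tau_i$ does not occur in $\phi_0$ for $i\in I_0$.

Each Jacquet functional is nonzero. Regard $\Xi_v$ as a section induced from $LN_L$, and take it supported in the big cell. Then $(M_v(w_L,s^0)\Xi_v)(1)$ can be any vector in the representation of $L(F_v)$. So every local factor can be made nonzero. By continuity this can be done with $K$-finite sections. ∎

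## 4. A nonzero Fourier coefficient

Let $V$ be a symplectic space over $F$, and put $\mathfrak g=\mathfrak{sp}(V)$. Let $S\in\mathfrak g$ be diagonalizable with rational eigenvalues, and let $X\in\mathfrak g$ have all its $S$-weights $\ge-2$. Then
$$\psi_X(\exp x)=\psi(\mathrm{tr}(Xx))$$
is an automorphic character of $N_S=\exp(\mathfrak g^{S>1})$. For an automorphic form $\mathcal E$ on $\mathrm{GSp}(V)$, put
$$\mathcal F_{S,X}\mathcal E(g)=\int_{N_S(F)\backslash N_S(\mathbb A)}\mathcal E(ug)\,\psi_X(u)^{-1}\,du .$$

The next lemma is a form of the deformation argument of [GGS1, GGS2].

**Lemma 4.1.** *Let $S_0,S_1\in\mathfrak g$ commute and be diagonalizable with rational eigenvalues, and suppose their weights on $\mathfrak g$ are even integers. Put $Z=S_1-S_0$. Let $X=f+f'$, where $f$ has weight $-2$ for both $S_0$ and $S_1$, while $f'$ has $S_1$-weight $-2$ and negative $Z$-weights. Assume that*
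$$\ker(\mathrm{ad}f)\cap\mathfrak g^{S_0>1}\cap\mathfrak g^{Z<0}=0.$$
*If $\mathcal F_{S_1,X}\mathcal E\not\equiv0$, then $\mathcal F_{S_0,X}\mathcal E\not\equiv0$.*

*Proof.* For $0\le t\le1$ put $S_t=S_0+tZ$, $N_t=N_{S_t}$ and $\mathcal F_t=\mathcal F_{S_t,X}$. For $t<1$, the $S_t$-weights of $f'$ exceed $-2$.

The group $N_t$ changes only at finitely many $t\in(0,1)$. Fix such a $t$, and let $\mathfrak w^\pm$ be the part of $\mathfrak g^{S_t=1}$ where $\pm Z>0$. For small $\eta>0$,
$$\mathrm{Lie}\,N_{t\pm\eta}=\mathrm{Lie}\,N_t\oplus\mathfrak w^\pm .$$

Suppose $\mathcal F_{t+\eta}\mathcal E\not\equiv0$. Then $\mathcal F_t\mathcal E\not\equiv0$, since the former is an integral of the latter. Expand $\mathcal F_t\mathcal E$ in a Fourier series along $N_{t-\eta}/N_t\cong\mathfrak w^-$. We find that $\mathcal E$ has a nonzero coefficient on $N_{t-\eta}$ for the character $\psi_X\cdot(\psi\circ\ell)$, for some $F$-linear form $\ell$ on $\mathfrak w^-$.

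For $y\in\mathfrak w^+$, conjugation by $\exp y$ preserves $N_{t-\eta}$ and multiplies $\psi_X$ by the character $x\mapsto\psi(\mathrm{tr}(f[y,x]))$. Every $\ell$ arises in this way. Indeed, if $x\in\mathfrak w^-$ is killed by all these forms, then $[f,x]=0$. As $x$ has $S_0$-weights greater than $1$, the hypothesis gives $x=0$.

By the left invariance of $\mathcal E$ under $\exp y$, we get $\mathcal F_{t-\eta}\mathcal E\not\equiv0$. Repeating this at each critical value proves the lemma. ∎

We now construct the elements to which the lemma will be applied.

**A polynomial model.** Let $W$ have basis $e_0,\dots,e_{c-1}$ and symplectic form $(e_i,e_j)=(-1)^i\delta_{i+j,c-1}$. Define $y\in\mathfrak{sp}(W)$ by $ye_i=e_{i+1}$, where $e_c=0$. Put
$$V'=W[t]\,/\,t^m(t-y)W[t],\qquad
\langle p,q\rangle=\mathrm{Res}_{t=0}\big(t^{-m}(t-y)^{-1}p(t),\ q(-t)\big).$$
The operator $t^m(t-y)$ is skew-adjoint for the pairing $(p(t),q(-t))$. Hence the form $\langle\ ,\ \rangle$ is well defined and alternating.

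The vectors $t^je_i$ with $0\le j\le m$ form a basis of $V'$. The value $\langle t^jw,t^{j'}w'\rangle$ is $0$ if $j+j'<m$, and is $(-1)^{j'}(y^{j+j'-m}w,w')$ otherwise. So the form is nondegenerate, and the flag $F_j=\sum_{i<j}t^iW$ satisfies $F_j^\perp=F_{m+1-j}$.

Let $X$ be multiplication by $t$. Let $S$ act on $t^je_i$ by $m+c-1-2i-2j$. Both lie in $\mathfrak{sp}(V')$, and $[S,X]=-2X$.

Since $S$ preserves the flag, there is an $S$-stable splitting
$$V'=W_r\oplus W_{r-1}\oplus\dots\oplus W_{-r},\qquad F_j=W_r\oplus\dots\oplus W_{r-j+1},$$
with $W_i\perp W_{i'}$ unless $i+i'=0$. Let $h$ act on $W_i$ by $2i$, and let $f$ be the component of $X$ of $h$-weight $-2$. Then $f:W_i\to W_{i-1}$ is an isomorphism for $i>-r$. The element $X-f$ has $h$-weights $\ge0$.

**The Jordan blocks of $X$.** The $F[t]$-module $V'$ is generated by $e_0$ and the vectors $u_i=te_i-e_{i+1}$ for $0\le i\le c-2$. We have $t^{m+c}e_0=0$ and $t^mu_i=0$. Since $(m+c)+m(c-1)=\dim V'$, these vectors generate independent Jordan blocks of lengths $m+c$ and $m$. The eigenvalues of $S$ are centred at $0$ on the first block, and at $c-2-2i$ on the block of $u_i$.

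By the graded Jacobson–Morozov theorem, $X$ is the lowering element of an $\mathfrak{sl}_2$-triple in $\mathfrak{sp}(V')$ whose neutral element $h_X$ commutes with $S$. Write $[d]$ for the irreducible $\mathfrak{sl}_2$-module of dimension $d$. Then
$$V'=([m+c]\otimes M_1)\oplus([m]\otimes M_2),$$
where $M_1$ and $M_2$ are nondegenerate quadratic spaces of dimensions $1$ and $c-1$. The element $Z'=S-h_X$ lies in $\mathfrak{so}(M_2)$ and has eigenvalues $c-2,c-4,\dots,2-c$ there. Its kernel on $M_2$ is an anisotropic line $\langle\beta\rangle$.

Put $W'=[m]\otimes\langle-\beta\rangle$ and $V=V'\oplus W'$. Then $\dim V=2N$, and we identify $G$ with $\mathrm{GSp}(V)$. Extend $X$ and $h_X$ to $W'$ by the $\mathfrak{sl}_2$-action. Extend $h$, $f$ and $Z'$ by zero, and keep $S=h_X+Z'$. On $V$, the eigenvalues of $S$ are odd and those of $h$ are even.

**Proposition 4.2.** *Some $\mathcal E\in\Pi$ satisfies $\mathcal F_{h,f}\mathcal E\not\equiv0$.*

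*Proof.* The kernel of $Z'$ on $M_2\oplus\langle-\beta\rangle$ is a hyperbolic plane. Let $Z''\in\mathfrak{so}(M_2\oplus\langle-\beta\rangle)$ act by $\pm1$ on its two isotropic lines and by $0$ on its orthogonal complement. For a large even integer $T$, put
$$\tilde S=S+T(Z'+Z'').$$

The eigenvalues of $\tilde S$ on $V$ are distinct and odd. They form $c$ widely separated strings of length $m$ and one central string of length $m+c$, and these strings are Jordan blocks of $X$. Hence $N_{\tilde S}$ is a maximal unipotent subgroup, and $\psi_X$ is $G(F)$-conjugate to $\psi_L$. By Proposition 3.1, $\mathcal F_{\tilde S,X}\mathcal E\not\equiv0$ for some $\mathcal E\in\Pi$.

Apply Lemma 4.1 to $(S_0,S_1)=(S,\tilde S)$, with $X$ in the role of $f$ and with $f'=0$. The space $\ker(\mathrm{ad}X)$ has $h_X$-weights $\le0$. So its part with $S>1$ has $Z'$-weights $\ge2$. All $Z''$-weights on $\mathfrak g$ are $\ge-2$, so the hypothesis of the lemma holds. Thus $\mathcal F_{S,X}\mathcal E\not\equiv0$.

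Now apply the lemma to $(S_0,S_1)=(h,S)$ and $X=f+(X-f)$. The element $X-f$ has $(S-h)$-weights $\le-2$. The space $\ker(\mathrm{ad}f)$ has $h$-weights $\le0$, because $h$ is a neutral element for $f$. Thus $\mathcal F_{h,X}\mathcal E\not\equiv0$. Finally, $\psi_X=\psi_f$ on $N_h$. ∎

Put $U=N_h$. The centralizer of $h$ and $f$ in $G$ is
$$R=\{(g,g')\in \mathrm{GSp}(W_0)\times \mathrm{GSp}(W'):\lambda(g)=\lambda(g')\}\subset G_k\times G_r .$$
Here $g$ acts on every $W_i$ through the isomorphisms given by $f$. The group $R$ normalizes $U$, fixes $\psi_f$, and contains the centre of $G$.

## 5. The twisted Jacquet module

In this section we work over $F_v$ for a finite place $v$. Let $J$ be the exact functor of $(U,\psi_f)$-coinvariants. It takes smooth representations of $G$ to smooth representations of $R$.

Fix an isotropic flag $L_1\subset\dots\subset L_r$ in $W'$ with $\dim L_j=j$. Let $x_0$ be the isotropic flag
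$$V_j^0=W_{-r}\oplus\dots\oplus W_{-r+j-1}\oplus L_j\qquad(1\le j\le r).$$
Its stabilizer $Q$ has Levi quotient $\mathrm{GL}_{c+1}^r\times \mathrm{GSp}(W_0)$.

**Proposition 5.1.** *Let $\chi_1,\dots,\chi_r$ be characters of $F_v^\times$ with product $\chi$. Let $\rho$ be a smooth representation of $\mathrm{GSp}(W_0)$. Put*
$$\mathcal I=(\chi_1\circ\det)\times\dots\times(\chi_r\circ\det)\rtimes(\rho\otimes\chi^{-k}\circ\lambda),$$
*the normalized induction from $Q$. Then*
$$J(\mathcal I)\cong\big(\rho\boxtimes(\chi_1\times\dots\times\chi_r\rtimes1)\big)\big|_R .$$

*Proof.* The representation $\mathcal I$ consists of the sections of an equivariant sheaf on the variety of isotropic flags $x=(V_j)_{1\le j\le r}$ with $\dim V_j=j(c+1)$. Put $V_0=0$ and $\mathfrak u=\mathrm{Lie}\,U$.

Let $\mathfrak q_x^0\subset\mathfrak g$ consist of the elements that preserve $x$ and act by zero on $V_r^\perp/V_r$. The group $\exp(\mathfrak u\cap\mathfrak q^0_x)$ acts trivially on the stalk at $x$. Call $x$ *relevant* if $\psi_f$ is trivial on this group. By [BZ, Theorem 6.9], a locally closed $U$-stable set of irrelevant flags contributes nothing to $J(\mathcal I)$.

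*Step 1: the relevant flags form the orbit $RUx_0$.* Use the trace form on $\mathfrak g$. A flag $x$ is relevant exactly when $f\in\mathfrak u^\perp+(\mathfrak q_x^0)^\perp$. This holds for $x_0$, because $f$ lies in the nilradical of $\mathrm{Lie}\,Q$. It therefore holds on $RUx_0$.

Conversely, let $x$ be relevant. Since $\mathfrak u^\perp=\mathfrak g^{h\ge0}$, there is $Y\in f+\mathfrak g^{h\ge0}$ with $YV_j\subset V_{j-1}$ for $1\le j\le r$.

Pass to associated graded subspaces for the filtration $V^{h\ge i}$. Each $\mathrm{gr}\,V_j$ is graded and isotropic, of dimension $j(c+1)$, and $f(\mathrm{gr}\,V_j)\subset \mathrm{gr}\,V_{j-1}$. Therefore
$$\mathrm{gr}\,V_j\subset\ker f^j=W_{-r}\oplus\dots\oplus W_{-r+j-1}\oplus W'.$$

An isotropic subspace of $W'$ has dimension at most $r$. Counting dimensions shows that $\mathrm{gr}\,V_r$ contains $W_{-r}\oplus\dots\oplus W_{-1}$. Applying $f^{r-j}$ shows that $\mathrm{gr}\,V_j$ contains $W_{-r}\oplus\dots\oplus W_{-r+j-1}$. So $\mathrm{gr}\,V_j$ is the sum of this space and an isotropic subspace of $W'$ of dimension $j$. Hence $\mathrm{gr}\,x\in Rx_0$.

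By the Bruhat decomposition, every flag is $U$-conjugate to a graded flag. That flag must be its associated graded flag. Thus $x\in RUx_0$.

*Step 2: the contribution of this orbit.* The orbit is locally closed, and $Q\cap RU=(Q\cap R)(Q\cap U)$. Let $\Lambda$ be the inducing representation of $\mathcal I$. Integration against $\psi_f^{-1}$ over $(Q\cap U)\backslash U$ identifies $J(\mathcal I)$ with the unnormalized induction from $Q\cap R$ to $R$ of
$$\Lambda\cdot\delta_Q^{1/2}\cdot\big|\det \mathrm{Ad}|_{\mathfrak u/(\mathfrak u\cap \mathrm{Lie}\,Q)}\big| .\tag{5.1}$$

Choose a basis $l_1,\dots,l_r$ adapted to the flag $(L_j)$, and complete it to a symplectic basis of $W'$ by vectors $l_j^*$. Let $t\in \mathrm{Sp}(W')$ act on $l_j$ by $t_j$ and on $l_j^*$ by $t_j^{-1}$. The exponent of $|t_j|$ in $\delta_Q^{1/2}(t)$ is
$$\tfrac12\big(2N+1-(2j-1)(c+1)\big)=(c+1)(r-j+1).$$

The nontrivial weights of $t$ on $\mathfrak u$ occur in $\mathrm{Hom}(W_{-i},W')$ for $1\le i\le r$. The space $\mathrm{Hom}(W_{-i},F_vl_j)$ lies outside $\mathrm{Lie}\,Q$ for $j-1$ values of $i$. The space $\mathrm{Hom}(W_{-i},F_vl_j^*)$ lies outside it for all $r$ values of $i$. So the exponent of $|t_j|$ in the last factor of (5.1) is $-c(r-j+1)$.

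The sum of the two exponents is $r-j+1$, which is the exponent of $|t_j|$ in $\delta_{Q\cap R}^{1/2}$. A positive character of $Q\cap R$ is determined by its values on these elements $t$ and on scalars. Hence (5.1) equals $\Lambda\,\delta_{Q\cap R}^{1/2}$.

Finally, let $(g,g')\in Q\cap R$, where $g'$ acts on $L_j/L_{j-1}$ by $t_j$. Its determinant on $V^0_j/V^0_{j-1}$ is $\det(g)\,t_j=\lambda^kt_j$. Thus $\Lambda(g,g')=\rho(g)\prod_j\chi_j(t_j)$, which proves the proposition. ∎

## 6. Proof of Theorem C

A Fourier coefficient need not be finite under the centre of the enveloping algebra of $R$. The following lemma deals with this.

**Lemma 6.1.** *Let $\Psi\ne0$ be a smooth $K$-finite function of uniform moderate growth on $R(F)\backslash R(\mathbb A)$. Suppose it is a spherical Hecke eigenfunction outside $\Sigma$. Then its Satake classes come from a cuspidal representation of a Levi subgroup of $R$.*

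*Proof.* By [MW, I.3.7], $\Psi$ has a nonzero cuspidal component along some parabolic subgroup $P$ with Levi factor $M$. Write $M(\mathbb A)=A\times M(\mathbb A)^1$, with $A\cong\mathbb R^d$ central. Then there are $\kappa\in K_\Sigma$ and a form $\varphi$, in an irreducible cuspidal representation $\rho$ trivial on $A$, such that
$$\beta(z)=\int_{M(F)\backslash M(\mathbb A)^1}\Psi_P(zg\kappa)\,\overline{\varphi(g)}\,dg$$
is a nonzero function on $A$. We may take $\varphi$ spherical outside $\Sigma$.

The Hecke algebra $\mathcal H^\Sigma(M)$ acts on $C^\infty(A)\otimes\varphi$ through finite combinations of translations of the first factor. The function $\beta\otimes\varphi$ is an eigenvector for the image of $\mathcal H^\Sigma(R)$, with the eigenvalues of $\Psi$.

Choose $v,v'\notin\Sigma$ of different residue characteristics. Since $\mathcal H_v(M)$ is finite over $\mathcal H_v(R)$, and likewise at $v'$, the space
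$$\mathcal H_v(M)\mathcal H_{v'}(M)(\beta\otimes\varphi)=B\otimes\varphi$$
is finite dimensional. The centres of $M(F_v)$ and $M(F_{v'})$ act on $B$, up to scalars, by translations that generate a dense subgroup of $A$. So $B$ is translation invariant and contains a quasi-character of $A$. The corresponding twist of $\rho$ has the required Satake classes. ∎

By Proposition 4.2 we can choose $\mathcal E\in\Pi$ and $g_0\in G(F_\Sigma)$ such that
$$\Psi(x)=\mathcal F_{h,f}\mathcal E(xg_0)$$
is a nonzero function on $R(F)\backslash R(\mathbb A)$.

Let $v\notin\Sigma$. Since $\tau$ is self-dual of even degree and determinant $1$, we can write $c_v(\tau)=\{\chi_1^{\pm1},\dots,\chi_r^{\pm1}\}$. Then $\pi_v$ is the spherical constituent of $\chi_1\times\dots\times\chi_r\rtimes\rho_v$, for an irreducible unramified representation $\rho_v$ of $G_k(F_v)$ with standard class $c_v(\sigma)$.

In the inducing data of Proposition 3.1, use Weyl reflections to replace each $\chi_i^{-1}|\cdot|^j$ by its inverse. This multiplies the character applied to $\lambda$ by $\prod_{i,j}\chi_i^{-1}|\cdot|^j$. The powers of $|\cdot|$ cancel those coming from $\nu$, and the factor $\chi^{-k}$ remains. Hence $\Pi_v$ is a subquotient of the representation $\mathcal I$ of Proposition 5.1, with $\rho=\rho_v$.

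On the copy of $\Pi_v$ generated by $\mathcal E$, the map $\mathcal E\mapsto\Psi$ is $R(F_v)$-equivariant and factors through $J(\Pi_v)$. By exactness, $J(\Pi_v)$ is a subquotient of
$$\big(\rho_v\boxtimes(\chi_1\times\dots\times\chi_r\rtimes1)\big)\big|_R .$$
By the Iwasawa decomposition, this representation has a single line of spherical vectors. So $\Psi$ is a Hecke eigenfunction at $v$, with the eigenvalues of that line. Projecting to an archimedean $K$-type, we may assume that $\Psi$ is $K$-finite.

Apply Lemma 6.1. Extend the resulting cuspidal representation to a Levi subgroup of $G_k\times G_r$ by (Q2), and induce. We obtain automorphic representations $\pi_1$ of $G_k$ and $\pi_2$ of $G_r$ such that, for almost all $v$,
$$\mathrm{std}_v(\pi_1)=c_v(\sigma),\qquad \mathrm{std}_v(\pi_2)=c_v(\tau\boxplus1),$$
$$\omega_{\pi_1,v}\,\omega_{\pi_2,v}=\omega_{\rho_v}\prod_i\chi_i=\omega_{\pi,v},\qquad
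a_v(\pi_1)a_v(\pi_2)=a_v(\rho_v)\prod_i(1+\chi_i)=a_v(\pi).$$
Thus $\mathrm{cl}(\pi_1)\,\mathrm{cl}(\pi_2)=\mathrm{cl}(\pi)$. By Lemma 2.1, this is Theorem C. ∎

## 7. The orthogonal factor

Put $\iota=(\varepsilon,(1)_v)\in\mathcal M$, so that $\iota^2=1$. The next proposition is the classical theta lift of a generic representation; compare [GRS1]. We include the proof in order to keep track of similitudes.

**Proposition 7.1.** *Let $(b,\varepsilon)\ne(1,1)$, and let $\rho$ be a cuspidal representation of $\mathrm{GSO}^\varepsilon_{2b}(\mathbb A)$ with generic parameter $\beta$. Then*
$$\mathrm{cl}(\varepsilon\beta\boxplus\varepsilon)=\iota^b\,\mathrm{cl}(\rho).$$

*Proof.* For $b=1$ this is the automorphic induction of a Hecke character to $\mathrm{GL}_2$. Let $b\ge2$. By (Q4) and (Q5), we may assume that $\rho$ is globally generic.

In this proof $V$ denotes the quadratic space. It is the sum of $b-1$ hyperbolic planes $\langle e_i,e_{-i}\rangle$ and a binary space $V_0$. The generic character of the maximal unipotent subgroup $N_V$ is given by an anisotropic vector $v_0\in V_0$.

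*The lift.* The Weil representation $\Omega$ on $\mathcal S(V(\mathbb A)^b)$ extends to pairs $(g,h)$ with equal similitude factors [Ro]. The extension is given by
$$\Omega(\mathrm{diag}(1_b,\lambda1_b),h)\Phi(x)=|\lambda|^{-b^2/2}\,\Phi(h^{-1}x).$$
For $\varphi\in\rho$ and $\lambda(g)=\lambda(h)$, put
$$\theta(g)=\int_{\mathrm{SO}(V)(F)\backslash \mathrm{SO}(V)(\mathbb A)}\ \sum_{x\in V^b}\Omega(g,h_1h)\Phi(x)\ \varphi(h_1h)\,dh_1 .$$
Extend $\theta$ by left $G_b(F)$-invariance, and by zero elsewhere.

This is an automorphic form on $G_b(\mathbb A)$ with central character $\varepsilon^b\omega_\rho$. By the unramified correspondence for isometry groups [Ra], for almost all $v$ it is an eigenfunction of the Hecke algebra of $\mathrm{Sp}_{2b}(F_v)$, with standard class $c_v(\varepsilon\beta\boxplus\varepsilon)$.

*Its Whittaker coefficient.* Integration over the Siegel unipotent radical restricts the sum to those $x$ with Gram matrix $\mathrm{diag}(0,\dots,0,(v_0,v_0))$.

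Suppose $x_1,\dots,x_{b-1}$ are dependent. An upper unitriangular change of variables makes some $x_i$ zero. The root subgroup $(i,i+1)$ of $\mathrm{GL}_b$ then fixes $x$, and the Whittaker character is nontrivial on it. So these terms contribute zero.

The remaining $x$ form the $\mathrm{SO}(V)(F)$-orbit of $x_0=(e_1,\dots,e_{b-1},v_0)$. This follows from Witt's theorem, since a reflection fixes $x_0$. The stabilizer $N'$ of $x_0$ lies in $N_V$, and the action on $x_0$ identifies $N_V/N'$ with the upper unitriangular subgroup of $\mathrm{GL}_b$. Unfolding gives the absolutely convergent integral
$$\mathcal W_\theta(g)=\int_{N'(\mathbb A)\backslash \mathrm{SO}(V)(\mathbb A)}\Omega(g,h_1h)\Phi(x_0)\,\mathcal W_\varphi(h_1h)\,dh_1 .\tag{7.1}$$
At $g=1$, with $\mathcal W_\varphi(1)\neq0$, this is the integral of $\Phi$ against a nonzero measure on $V(\mathbb A)^b$. So we can choose factorizable data with $\mathcal W_\theta(1)\ne0$.

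*Split places.* Let $v\notin\Sigma$ be split, with uniformizer $\varpi$ and residue cardinality $q$. Write $v_0=e_b+ue_{-b}$ with $u$ a unit. We evaluate the local factor of (7.1) at $\mathrm{diag}(\lambda1_b,1_b)$, for $\lambda=1$ and $\lambda=\varpi$.

Use the Iwasawa decomposition, with torus element acting on $e_i$ by $t_i$. The support of $\Phi_v$ forces $\mathrm{ord}\,t_i\le \mathrm{ord}\,\lambda$ for all $i$, and $\mathrm{ord}\,t_b\ge0$. The support of the spherical Whittaker function forces
$$\mathrm{ord}\,t_1\ge\dots\ge \mathrm{ord}\,t_{b-1}\ge\max(\mathrm{ord}\,t_b,\ \mathrm{ord}\,\lambda-\mathrm{ord}\,t_b).$$
So only the trivial coweight contributes for $\lambda=1$, and only the two half-spin coweights contribute for $\lambda=\varpi$. In each case the integral over $N'\backslash N_V$ is $1$. The Casselman–Shalika formula shows that the ratio of the two local factors is
$$q^{-b^2/2}\,q^{b(b-1)/4}\,a_v(\rho)=q^{-b(b+1)/4}\,a_v(\rho).$$

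Let $T_v$ be $q^{-b(b+1)/4}$ times the characteristic function of the double coset of $\mathrm{diag}(\varpi1_b,1_b)$. Its eigenvalue on an unramified representation is $a_v$. Every spherical Whittaker function $\mathcal W$ satisfies
$$(T_v\mathcal W)(1)=q^{b(b+1)/4}\,\mathcal W(\mathrm{diag}(\varpi1_b,1_b)).$$
Hence, for distinct split places $v_1,\dots,v_l$ outside $\Sigma$,
$$\mathcal W_{T_{v_1}\cdots T_{v_l}\theta}(1)=\prod_i a_{v_i}(\rho)\cdot\mathcal W_\theta(1).$$
Also $T_v^2\theta=a_v(\rho)^2\theta$ by (2.1), since $T_v^2$ is a central translate of a Hecke operator of $\mathrm{Sp}_{2b}$.

It follows that the eigensystem $T_v\mapsto a_v(\rho)$ occurs in the finite-dimensional module that $\theta$ generates under the $T_v$. Take an eigenvector, and an irreducible quotient of the representation it generates. This quotient has standard classes $c_v(\varepsilon\beta\boxplus\varepsilon)$, central character $\varepsilon^b\omega_\rho$, and $a_v=a_v(\rho)$ at almost all split places. At inert places both values of $a_v$ are zero. ∎

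**Corollary 7.2.**

1. *In the situation of Proposition 7.1, $\mathrm{cl}(\beta\boxplus\varepsilon)=\iota\,\mathrm{cl}(\rho)$.*
2. *For every orthogonal sum $\beta$ of degree $2b$ and determinant $\varepsilon$,*
$$\mathrm{cl}(\varepsilon\beta\boxplus\varepsilon)=\iota^{b+1}\,\mathrm{cl}(\beta\boxplus\varepsilon).$$

*Proof.* We may assume $\varepsilon\ne1$. Let $z\in \mathrm{GSpin}_{2b}(\mathbb C)$ lie over $-1$ and satisfy $z^2=-1$. It is a scalar multiple of a product of $2b$ orthonormal vectors. It is central, its spinor norm is $(-1)^{b+1}$, and the Galois involution sends it to $-z=z^{-1}$.

So $z$ defines a cocycle with values in the centre of the dual group, and hence an automorphic character $\chi_z$ of $\mathrm{GSO}^\varepsilon_{2b}(\mathbb A)$ [B, §10]. Twisting by $\chi_z$ fixes the Satake classes at split places and multiplies them by $z$ at inert places. Thus $\rho\otimes\chi_z$ has parameter $\varepsilon\beta$ and class $\iota^{b+1}\mathrm{cl}(\rho)$. Applying Proposition 7.1 to it gives part 1.

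For discrete $\beta$, part 2 follows from part 1, Proposition 7.1 and (Q4). In general, write $\beta=\beta_0\boxplus\mu\boxplus\mu$ with $\beta_0$ discrete, and use Lemma 2.1. The elements $d(\varepsilon\mu)$ and $\iota^{\deg\mu}d(\mu)$ differ only at inert places, where $\mathrm{cl}(\beta_0\boxplus\varepsilon)$ vanishes. ∎

## 8. Proofs of the main theorems

**Proof of Theorem A.** By (Q2), the given representation has the Satake classes of the restriction of some $\rho_1\boxtimes\rho_2$. Here $\rho_i$ is a constituent of $\mu_i\rtimes\rho_i^0$, with $\mu_i$ isobaric and $\rho_i^0$ cuspidal with generic parameter.

If $\pi^0$ satisfies (2.2) for $(\rho_1^0,\rho_2^0)$, then a constituent of $\varepsilon\mu_1\times\mu_2\rtimes\pi^0$ satisfies (2.2) for $(\rho_1,\rho_2)$. When $\varepsilon=1$, the orthogonal factor of the Levi subgroup may be trivial, and then $\pi^0$ is a twist of $\rho_1^0$. So we may assume that $\rho_1$ and $\rho_2$ are cuspidal, with generic parameters $\phi_1$ and $\phi_2$.

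By Lemma 2.1 and (2.2), it suffices to prove
$$\mathrm{cl}(\varepsilon\phi_1\boxplus\phi_2)=\iota^{n_1+1}\,\mathrm{cl}(\rho_1)\,\mathrm{cl}(\rho_2).\tag{8.1}$$
Indeed, a suitable twist of a representation with standard parameter $\varepsilon\phi_1\boxplus\phi_2$ is then the desired lift.

Corollary 7.2(2), with $\beta=\phi_1\boxplus\varepsilon$, gives
$$\mathrm{cl}(\varepsilon\phi_1\boxplus1\boxplus\varepsilon)=\iota^{n_1}\,\mathrm{cl}(\phi_1)\,d(\varepsilon).$$
Apply Theorem C to $\sigma=\varepsilon\phi_1\boxplus1\boxplus\varepsilon$ and $\tau=\phi_2\boxplus1\boxplus\varepsilon$. Both have determinant $1$. Using Lemma 2.1, we get
$$\mathrm{cl}(\varepsilon\phi_1\boxplus\phi_2)\,d(1)d(\varepsilon)=\iota^{n_1}\,\mathrm{cl}(\phi_1)\,\mathrm{cl}(\phi_2\boxplus\varepsilon)\,d(1)d(\varepsilon).$$

Both $\mathrm{cl}(\varepsilon\phi_1\boxplus\phi_2)$ and $\mathrm{cl}(\phi_2\boxplus\varepsilon)$ vanish at almost all inert places, because their standard classes there have the eigenvalue $-1$. On such elements of $\mathcal M$, multiplication by $d(1)d(\varepsilon)$ agrees with multiplication by the unit $(\varepsilon,(4)_v)$. So it can be cancelled. Corollary 7.2(1) now gives (8.1). ∎

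**Proof of Theorem B.** Suppose $\pi$ is a lift from $H$. By (Q1)–(Q3), the orthogonal factor of $H$ contributes a subsum of $\phi$ with determinant $\varepsilon$. So $\varepsilon\in X(\phi)$.

Conversely, suppose $\varepsilon$ is the determinant of a subsum $\beta$ of $\phi$. Replacing $\beta$ by its complement if necessary, we may assume that it has even degree. Then $\phi=\varepsilon\phi'\boxplus\beta$, where $\phi'$ is discrete of determinant $1$.

Choose cuspidal representations with parameters $\phi'$ and $\beta$ by (Q4), and a cuspidal constituent $\rho$ of the restriction of their product to $H$. By Theorem A, $\rho$ has a lift. By Lemma 2.1, that lift has the same class as $\pi$. So $\pi$ is the lift of a twist of $\rho$. This proves part 1.

Xu defines a homomorphism $\alpha$ on the component group $\mathcal S_\phi$. It sends $s$ to the determinant of $\phi$ on the $(-1)$-eigenspace of $s$, so its image is $X(\phi)$. He proves that $\alpha(\mathcal S_\phi)$ fixes every member of the packet [X2, §1]. This gives part 2.

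He also proves that the multiplicity of $\pi$ is the index of $\alpha(\mathcal S_\phi)$ in the group of quadratic idèle class characters fixing $\pi$ [X1, Proposition 1.7]. If $\varepsilon$ fixes $\pi$ and $\varepsilon\notin X(\phi)$, this index is even. This gives part 3. ∎

**Example 1.** Let $f_1,\dots,f_{2l}$ be distinct Hecke–Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$, with Hecke eigenvalues $\lambda_i(p)$. Each pair $(f_{2i-1},f_{2i})$ defines a cuspidal representation of $\mathrm{GSO}_4$. Iterating Theorem A gives an automorphic representation of $\mathrm{PGSp}_{4l}$ with standard parameter $1\boxplus\big(\boxplus_i\, f_{2i-1}\boxtimes f_{2i}\big)$ and
$$a_p=\prod_{i=1}^l\big(\lambda_{2i-1}(p)+\lambda_{2i}(p)\big)\quad\text{for almost all }p.$$
Here every four-dimensional summand factors through a Siegel Levi subgroup at every place.

**Example 2: an invariant representation that is not a lift.** Let $F=\mathbb Q$, and let $K$ be a real quadratic field with character $\eta$. Take a non-CM Hilbert newform over $K$ of weight $(2,4)$. Its adjoint lift is cuspidal and is not Galois invariant. The automorphic induction $\mu$ of that lift is cuspidal on $\mathrm{GL}_6$, tempered and of orthogonal type, with $\det\mu=\eta$.

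Choose $\varepsilon\ne1,\eta$ trivial at infinity and at every prime where $\mu$ ramifies. Let $\pi$ be a cuspidal representation of $\mathrm{GSp}_6(\mathbb A)$ with parameter $\phi=\eta\boxplus\varepsilon\mu$. Then $X(\phi)=\{1,\eta\}$, so $\pi$ is not an $\varepsilon$-endoscopic lift.

However, if $\varepsilon_p\ne1$, then $\mu_p$ is unramified and its parameter contains the trivial character. So $\phi_p$ contains $\varepsilon_p$, and $\varepsilon_p\in\alpha(\mathcal S_{\phi_p})$. By [X2, §2.1], $\pi_p$ is invariant under $\varepsilon_p$. Hence $\pi\cong\pi\otimes(\varepsilon\circ\lambda)$. This reflects the difference between local and global conjugacy in $\mathrm{Spin}_7$ studied by Chenevier and Gan [CG].
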